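\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fu}{\mathcal{F}}
\newcommand{\sh}{\mathcal{F}_{sh}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HFKm}{\mathit{HFK}^-}
\newcommand{\CFKF}{\mathit{CFK}_{\F[U,V]}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\gens}{\mathbb{T}_\alpha\cap\mathbb{T}_\beta}

\begin{document}

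\title{Fusion numbers, cabling, and three basepoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hom, Kang, and Park proved that the $(p,1)$-cable of a ribbon knot with fusion number one has fusion number $p$ and strong homotopy fusion number one, and similarly for iterated cables. We give a short proof that uses no bordered Floer homology, no immersed curves, and no formula for the knot Floer complex of a cable. A knot and its cable can be drawn on one Heegaard diagram. Rescaling the generators of this diagram by powers of $U$ shows that the basepoint map $\Psi$ of the knot, with $U$ replaced by $U^p$, factors through the basepoint map of the cable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A knot $K\subset S^3$ is \emph{ribbon} if it bounds a \emph{ribbon disk}, that is, a smooth disk in $B^4$ on which the radial function is Morse and has only minima and saddles. The least possible number of saddles is the \emph{fusion number} $\fu(K)$. The least number of $2$-handles, over all handle decompositions of exteriors of ribbon disks for $K$, is the \emph{strong homotopy fusion number} $\sh(K)$. Each saddle contributes one $2$-handle to the exterior, so $\sh(K)\le\fu(K)$.

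Hom, Kang, and Park showed that cabling pulls these two numbers apart. Write $K_{p,q}$ for the cable that winds $p>1$ times along $K$ and $q$ times around it, and $K_{p_1,q_1;\dots;p_n,q_n}$ for the result of $n\ge1$ successive cablings. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{HKP}}]\label{thm:main}
Let $K$ be a ribbon knot with $\fu(K)=1$. Then
\[
\sh(K_{p_1,1;\dots;p_n,1})=1\quad\text{and}\quad \fu(K_{p_1,1;\dots;p_n,1})=p_1\cdots p_n .
\]
In particular, $\sh(K_{p,1})=1$ and $\fu(K_{p,1})=p$.
\end{theorem}

The difficult part is the lower bound on $\fu$. As in \cite{HKP}, we start from the inequality of Juh\'asz, Miller, and Zemke \cite[Corollary 1.7]{JMZ}: every ribbon knot $K$ satisfies
\begin{equation}\label{eq:JMZ}
\fu(K)\ge\Ord_U(K),
\end{equation}
where the \emph{torsion order} $\Ord_U(K)$ is the least $k\ge0$ such that $U^k$ kills the torsion submodule of $\HFKm(K)$. The task is then to find torsion of large order for the cable. We look for it in the image of the basepoint map $\Psi\colon\HFKm(K)\to\HFKm(K)$ of Sarkar and Zemke \cite{Sarkar,Zemke}. Let $\psi(K)$ be the least $k\geq 0$ with $U^k\Psi=0$. It is easy to see that $\psi(K)\le\Ord_U(K)$, and that $\psi(K)=1$ when $\fu(K)=1$. Our main observation is the following.

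\begin{proposition}\label{prop:cable}
For every knot $K$ and every cable $K_{p,q}$, we have $\psi(K_{p,q})\ge p\,\psi(K)$.
\end{proposition}

The proof compares the weights with which one and the same holomorphic disk is counted for $K$ and for $K_{p,q}$, so no moduli space has to be determined. Since the proposition has no hypothesis on $K$, it can be iterated.

We now compare this with earlier work. The proof in \cite{HKP} splits square summands off the knot Floer complex of $K$, translates them into immersed curves using bordered Floer homology \cite{LOT,HRW}, and applies the cabling theorem of Hanselman and Watson \cite{HW}. With the same machinery, Hom, Lidman, and Park \cite{HLP} extended the bound on the torsion order to cables of all nontrivial knots. Chen, Zemke, and Zhou \cite{CZZ} recently reproved most of that extension, for a larger class of patterns, from their satellite formula based on link surgery. All three arguments rely on a general formula for the Floer complex of a satellite, and ours does not. It also recovers the bound of \cite{HLP} in a few more lines (Remark~\ref{rem:HLP}).

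Several of our ingredients are not new. Drawing a knot and its cable on one diagram with three basepoints is an idea of Hedden \cite{Hedden1,Hedden2}. For $q\equiv1\pmod p$, W.~Chen compared the two Alexander gradings on Hedden's diagram \cite[Proposition 3.2]{Chen} in order to bound $\Upsilon$ of cables. Lemma~\ref{lem:diagram} is a version of that comparison for all $q$, with a shorter proof. Chakraborty \cite{Chakraborty} has a related comparison of grid complexes. The upper bounds in Section~\ref{sec:disks} and the use of the top Alexander grading in Lemma~\ref{lem:nonzero} follow ideas of \cite{HKP}, although we prove everything we need from there. The step that appears to be new is the factorization \eqref{eq:factor} of $\Psi$, which takes the place of the cabling formula.

\subsection*{Organization}
Section~\ref{sec:disks} gives the upper bounds on $\fu$ and $\sh$. Section~\ref{sec:torsion} contains the proofs of Proposition~\ref{prop:cable} and Theorem~\ref{thm:main}. All manifolds and embeddings are smooth, and $\F=\Z/2\Z$.

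\section{The ribbon disks of cables}\label{sec:disks}

Both upper bounds come from a single disk; compare \cite[Proposition 2.1]{HKP}.

\begin{proposition}\label{prop:upper}
Let $K$ be a ribbon knot, let $J=K_{p_1,1;\dots;p_n,1}$, and let $\ell=p_1\cdots p_n$. Then $J$ is ribbon, $\fu(J)\le\ell\,\fu(K)$, and $\sh(J)\le\fu(K)$.
\end{proposition}

\begin{proof}
Take a ribbon disk for $K$ with $k=\fu(K)$ saddles, and hence $k+1$ minima, in general position. Let $B_0\subset B^4$ be a concentric ball whose boundary lies just above the lowest minimum. Outside $B_0$ the disk is an annulus $A$, with $k$ minima and $k$ saddles, running from an unknot $O\subset\partial B_0$ to $K$. Identify a tubular neighborhood $N(A)$ with $(S^1\times D^2)\times[0,1]$ so as to induce the Seifert framing on $O$, and therefore also on $K$.

The iterated cable pattern $P\subset S^1\times D^2$ is a closed braid on $\ell$ strands. The annulus $A'=P\times[0,1]$ runs from $P(O)$ to $J$. The knot $P(O)$ is trivial, because the $(p,1)$-cable of an unknot is an unknot. Cap it off with a standard disk $\Delta\subset B_0$ whose only critical point is a minimum, and put $D'=\Delta\cup A'$.

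The projection $A'\to A$ is an $\ell$-fold covering. If we shrink $P$ towards the core of $S^1\times D^2$, the radial function on $A'$ becomes $C^2$-close to the pullback of the radial function on $A$. It then has $\ell k$ minima, $\ell k$ saddles, and no other critical points. So $D'$ is a ribbon disk, and $\fu(J)\le\ell k$.

A critical point of index $i$ on $A$ adds an $(i+1)$-handle to the exterior of $A$; see \cite{Gordon} or \cite[Section 6.2]{GS}. Thus $B^4$ is obtained from $W=B_0\cup N(A)$ by attaching $k$ $1$-handles and $k$ $2$-handles away from the solid torus $N(A)\cap\partial B^4$, and so away from $D'$. The pair $(W,D')$ is $(B_0,\Delta)$ with a collar added along a solid torus containing $\partial\Delta$. Hence the exterior of $D'$ in $W$ is $S^1\times B^3$, and its exterior in $B^4$ has a handle decomposition with $k$ $2$-handles.
\end{proof}

\section{The torsion order of cables}\label{sec:torsion}

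We begin by fixing notation for knot Floer homology \cite{OSknots,Rasmussen}, with the conventions of \cite[Section 2]{DHST}. A doubly pointed Heegaard diagram $(\Sigma,\al,\be,w,z)$ for $K$ gives a bigraded complex $C=\CFKF(K)$, freely generated over $\F[U,V]$ by $\gens$, whose homotopy type is an invariant of $K$. Its differential is $\partial=\partial_0+V\partial_1+V^2\partial_2+\cdots$, where
\begin{equation}\label{eq:diff}
\partial_k\x=\sum_{\y}\ \sum_{\substack{\phi\in\pi_2(\x,\y)\\ \mu(\phi)=1,\ n_z(\phi)=k}}\#\widehat{\mathcal M}(\phi)\,U^{n_w(\phi)}\,\y .
\end{equation}
We use the following standard facts.
\begin{itemize}
\item Exchanging $U$ and $V$ gives a homotopy equivalent complex. In particular, the orientation of $K$ plays no role.
\item The differential preserves the Alexander grading $A$, while $U$ lowers it by one and $V$ raises it by one.
\item The module $\HFKm(K)=H_*(C/V,\partial_0)$ is finitely generated over $\F[U]$. Modulo torsion it is a copy of $\F[U]$, supported in even Maslov gradings.
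\item The free part of $H_*(C/U)$ is generated in Alexander grading $\tau(K)$, and $\tau(K)=0$ if $K$ is slice \cite{OStau}.
\item The top Alexander grading of $\widehat{\mathit{HFK}}(K)=H_*(C/(U,V))$ is the Seifert genus $g(K)$ \cite{OSgenus}. In particular, $\Ord_U(K)=0$ exactly when $K$ is the unknot.
\end{itemize}

Since $\partial^2=0$, the map $\partial_1$ commutes with $\partial_0$. It therefore induces an $\F[U]$-linear map
\[
\Psi_K\colon\HFKm(K)\to\HFKm(K).
\]
This is the connecting homomorphism of $0\to C/V\xrightarrow{\,V\,}C/V^2\to C/V\to0$, so it can be computed from any free complex homotopy equivalent to $C$.

\begin{definition}
Let $\psi(K)=\min\{k\ge0\mid U^k\Psi_K=0\}$.
\end{definition}

The map $\Psi_K$ lowers the Maslov grading by one, so it induces zero on $\HFKm(K)$ modulo torsion. Thus $\im\Psi_K$ consists of torsion elements, and
\begin{equation}\label{eq:psiord}
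\psi(K)\le\Ord_U(K).
\end{equation}

\begin{example}
Suppose that $C$ has a summand with $\partial a=Ub+Vc$, $\partial b=Vd$, and $\partial c=Ud$, called a unit box in \cite{HKP}. Then $\Psi_K[b]=[d]\ne0$, so $\psi(K)\ge1$. Hence Proposition~\ref{prop:cable} and \eqref{eq:psiord} imply \cite[Proposition 1.2]{HKP}.
\end{example}

The next lemma is all that we need to know about cables.

\begin{lemma}\label{lem:diagram}
Given $K$ and a cable $K_{p,q}$, there are a Heegaard diagram $(\Sigma,\al,\be)$ for $S^3$, basepoints $z,w,w'$, and a function $e\colon\gens\to\{0,1,\dots,p-1\}$ such that $(w,z)$ represents $K$, $(w',z)$ represents $K_{p,q}$, and every $\phi\in\pi_2(\x,\y)$ satisfies
\begin{equation}\label{eq:mult}
n_{w'}(\phi)=p\,n_w(\phi)-(p-1)\,n_z(\phi)+e(\x)-e(\y).
\end{equation}
\end{lemma}

\begin{proof}
Draw $J=K_{p,q}$ on the boundary of a tubular neighborhood $N$ of $K$, so that it crosses a meridian $\beta_1$ in $p$ points, all with the same sign. Choose an arc $\delta\subset J$ containing these points in its interior, and call its ends $z$ and $w'$. Label the crossings $c_1,\dots,c_p$ in order from $z$, and put $w$ on $\delta$ between $c_1$ and $c_2$. Complete the subarc of $\delta$ from $z$ to $w$ to a simple closed curve $\lambda$, using an arc in the annulus $\partial N\smallsetminus\beta_1$. Since $\lambda$ crosses $\beta_1$ once, it is isotopic to $K$.

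Attach $1$-handles to $N$, with feet missing $J\cup\lambda\cup\beta_1$, to obtain one handlebody of a Heegaard splitting of $S^3$. Let $\Sigma$ be its boundary, and let $\be$ consist of $\beta_1$ and the belt circles of the handles. Choose curves $\al$ for the other handlebody. As $\delta$ is an arc, we may isotope $\al$ off $\delta$, and then make it transverse to $\be$. Now $J$ is the union of two arcs from $z$ to $w'$, one missing $\al$ and the other missing $\be$. The same holds for $\lambda$, with $w$ in place of $w'$. So $(w',z)$ represents $J$ and $(w,z)$ represents $K$.

Let $\phi\in\pi_2(\x,\y)$, and let $x_1,y_1$ be the coordinates of $\x,\y$ on $\beta_1$. The part of the boundary of the domain of $\phi$ that lies on $\beta_1$ is a $1$-chain joining $x_1$ and $y_1$. Let $m_i$ be its coefficient at $c_i$. The arc $\delta$ meets $\al\cup\be$ only at the $c_i$, and these crossings have the same sign. So, with $\beta_1$ suitably oriented,
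\[
n_w(\phi)-n_z(\phi)=m_1\quad\text{and}\quad n_{w'}(\phi)-n_z(\phi)=m_1+\dots+m_p .
\]
In one of the two directions of travel around $\beta_1$, the same for all $\phi$, the coefficient of the chain rises by one on passing $x_1$, falls by one on passing $y_1$, and is otherwise constant. Define $e(\x)$ to be the number of $i\in\{2,\dots,p\}$ for which we pass $x_1$ when traveling in this direction from $c_1$ to $c_i$. Then $\sum_i(m_i-m_1)=e(\x)-e(\y)$, which is \eqref{eq:mult}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cable}]
Take the diagram of Lemma~\ref{lem:diagram}, and use the same generic path of almost complex structures for $K$ and for $J=K_{p,q}$. The counts $\#\widehat{\mathcal M}(\phi)$ are then the same for the two knots. Let $M$ be the free $\F[U]$-module on $\gens$. On $M$, let $\partial'_k$ be the maps \eqref{eq:diff} for $J$, and let $d_k$ be the maps \eqref{eq:diff} for $K$ with $U$ replaced by $U^p$. Thus both count the disks with $n_z(\phi)=k$, with weights $U^{n_{w'}(\phi)}$ and $U^{p\,n_w(\phi)}$ respectively.

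Since $0\le e\le p-1$, we can define $\F[U]$-linear maps $f,h\colon M\to M$ by
\[
f(\x)=U^{p-1-e(\x)}\,\x\quad\text{and}\quad h(\x)=U^{e(\x)}\,\x .
\]
If $n_z(\phi)=0$, then \eqref{eq:mult} says that $n_{w'}(\phi)+e(\y)=p\,n_w(\phi)+e(\x)$. Hence $\partial_0'f=fd_0$ and $h\partial_0'=d_0h$, and we obtain maps
\[
H_*(M,d_0)\xrightarrow{\ f_*\ }\HFKm(J)\xrightarrow{\ h_*\ }H_*(M,d_0).
\]
If $n_z(\phi)=1$, then \eqref{eq:mult} says that $\bigl(p-1-e(\x)\bigr)+n_{w'}(\phi)+e(\y)=p\,n_w(\phi)$. Hence $h\partial_1'f=d_1$, and so
\begin{equation}\label{eq:factor}
(d_1)_*=h_*\circ\Psi_J\circ f_* .
\end{equation}

The ring $\F[U]$ is free over $\F[U^p]$ with basis $1,U,\dots,U^{p-1}$. Accordingly, $H_*(M,d_0)$ is a direct sum of $p$ copies of $\HFKm(K)$. On each copy $U^p$ acts as $U$ does on $\HFKm(K)$, and $(d_1)_*$ acts as $\Psi_K$. Multiplication by $U^{p-1}$ takes the first copy isomorphically to the last.

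We may assume that $r=\psi(K)$ is positive. Then $U^{r-1}\Psi_K\ne0$, so
\[
U^{pr-1}(d_1)_*=U^{p-1}\,(U^p)^{r-1}(d_1)_*\ne0 .
\]
By \eqref{eq:factor}, $U^{pr-1}\Psi_J\ne0$. That is, $\psi(J)\ge pr$.
\end{proof}

It remains to see that $\psi$ is nonzero for the knot we start with.

\begin{lemma}\label{lem:nonzero}
If $\Ord_U(K)=1$ and $\tau(K)\le0$, then $\psi(K)=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:psiord}, we need only show that $\Psi_K\ne0$. Replace $C$ by a reduced model, so that $\partial\equiv0$ modulo $(U,V)$. By the symmetry between $U$ and $V$, the torsion of $H_*(C/U)$ is killed by $V$. Putting the complex $C/U$ in normal form over $\F[V]$, we obtain a homogeneous basis $t,a_1,b_1,\dots,a_m,b_m$ of $C$ with
\[
\partial a_i\equiv Vb_i\quad\text{and}\quad\partial t\equiv\partial b_i\equiv0\pmod U .
\]
The largest Alexander grading of a basis element is $g(K)>0$. Since $A(t)=\tau(K)\le0$ and $A(b_i)=A(a_i)-1$, it is attained by some $a_i$.

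A term $U^jy$ of $\partial_0a_i$, with $y$ a basis element, would have $j\ge1$ and $A(y)=g(K)+j$, which is impossible. So $\partial_0a_i=0$. Moreover $\partial_1a_i\equiv b_i\pmod U$, whereas every $\partial_0$-boundary is divisible by $U$. Hence $\Psi_K[a_i]\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J=K_{p_1,1;\dots;p_n,1}$ and $\ell=p_1\cdots p_n$. The knot $K$ is nontrivial and slice, so $\Ord_U(K)=1$ by \eqref{eq:JMZ}, and $\tau(K)=0$. Lemma~\ref{lem:nonzero} gives $\psi(K)=1$. Using Proposition~\ref{prop:upper}, the inequalities \eqref{eq:JMZ} and \eqref{eq:psiord}, and then Proposition~\ref{prop:cable} $n$ times, we find
\[
\ell\ge\fu(J)\ge\Ord_U(J)\ge\psi(J)\ge\ell\,\psi(K)=\ell .
\]

Proposition~\ref{prop:upper} also gives $\sh(J)\le1$. Suppose that the exterior of a ribbon disk for $J$ could be built without $2$-handles. Its boundary, the $0$-surgery on $J$, would be a connected sum of copies of $S^1\times S^2$, and hence $S^1\times S^2$ since its first homology is $\Z$. By Gabai's theorem \cite{Gabai}, only the unknot has this $0$-surgery. But $\fu(J)=\ell>0$, so $J$ is nontrivial. Therefore $\sh(J)=1$.
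\end{proof}

\begin{remark}\label{rem:HLP}
The same two maps $f$ and $h$ give the bound of Hom, Lidman, and Park \cite[Proposition 1.3]{HLP}: if $K$ is any nontrivial knot and $\ell=p_1\cdots p_n$, then
\[
\Ord_U(K_{p_1,q_1;\dots;p_n,q_n})\ge\max\{\ell\,(\Ord_U(K)-1)+1,\ \ell\}.
\]
Indeed, $hf=U^{p-1}$, and $H_*(M,d_0)$ has torsion order $p\Ord_U(K)$. It follows that $\Ord_U(K_{p,q})+p-1\ge p\Ord_U(K)$. Iterating gives the first bound, which implies the second when $\Ord_U(K)\ge2$. Now suppose that $\Ord_U(K)=1$. Mirroring preserves torsion orders and changes the signs of $\tau$ and of the $q_i$, so we may assume that $\tau(K)\le0$. The second bound then follows from Lemma~\ref{lem:nonzero}, Proposition~\ref{prop:cable}, and \eqref{eq:psiord}.
\end{remark}

\end{document}
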